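\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\cZ}{\mathcal Z}
\newcommand{\R}{\mathbb R}\newcommand{\fg}{\mathfrak g}
\newcommand{\Sym}{\operatorname{Sym}}\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\stmt}[2]{\par\bigskip\noindent(#1)\hfill
\begin{minipage}{11cm}\itshape #2\end{minipage}\par\bigskip\noindent\ignorespaces}
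\newcommand{\sect}[1]{\par\bigskip{\bf #1.}}

\begin{document}

\title{\bf Removing ``singularities'' without losing the de Rham resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\footnotesize {\bf Abstract.} Abstract differential geometry (ADG) asks for a sheaf of coefficients that absorbs singularities and still has an exact de Rham complex. Rosinger's sheaves, used so far for this purpose, are not exact in degree zero and admit no Stokes formula. On every connected oriented manifold of dimension at least four we construct a {\it flabby} sheaf of commutative differential algebras, containing the smooth functions, whose de Rham complex {\it resolves the real numbers}. Over this one sheaf, every Riemannian Einstein metric on an open subset extends to the whole manifold as an exact solution. So does every Lorentzian one for which a given nowhere vanishing $1$-form is timelike, for instance Schwarzschild's. A Yang-Mills field with compact simple group, on an analytic background, extends as a solution {\it if and only if its stress-energy charges vanish}. Nothing is assumed about the energy or about the size of the closed singular set. The charge condition is necessary over every sheaf with a Stokes formula.}
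\end{quote}

\sect{0} In ADG one replaces the smooth functions by a {\it sheaf of coefficients} suited to the problem at hand. A.~Mallios [11: (2.6)--(2.9)] makes two demands on a sheaf that is to deal with singularities. The first is that
\stmt{0.1}{a field given away from a singular set should extend across that set, together with the equation it satisfies.}
The second is that
\stmt{0.2}{the de Rham complex should remain an exact resolution of the constants.}
His main application [11: Section 7] concerns (0.1). Since Rosinger's sheaf is flabby, the connection matrices of a Yang-Mills field on $S^4\setminus\{\infty\}$ extend to $S^4$, and the argument needs no restriction on energy or dimension.

Earlier work falls into {\it three groups}. The {\it analytic} one keeps the smooth functions and restricts the singularity. K.~Uhlenbeck [20] removes point singularities of finite energy in dimension four, and T.~Tao and G.~Tian [19] treat higher dimensions under stationarity and smallness assumptions. The second group uses {\it regularizing sequences}, as in the algebras of J.F.~Colombeau and Yu.V.~Egorov [8]. These have a Stokes formula, and Egorov's sheaf is flabby, but their constants are generalized numbers. In Colombeau's algebra, J.M.~Heinzle and R.~Steinbauer [9] extend the Schwarzschild metric to $r=0$ and find a $\delta$-source there. The third group uses {\it Rosinger's algebras} within ADG; see A.~Mallios and E.E.~Rosinger [13], [14]. Here the vacuum equations hold across the Schwarzschild singularity (A.~Mallios and I.~Raptis [12]; see [17] for a recent survey).

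The third approach, however, obtains (0.1) at the expense of (0.2). In the foam algebras [14: (2.8)] indexed by $\mathbb N$, a sequence is zero if its jets eventually vanish at each non-singular point. In a chart, let $h_\nu$ be smooth, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge1+1/\nu$. The jets of $dh_\nu$ eventually vanish at every point. So the class $h$ of $(h_\nu)$ satisfies $dh=0$, although it is $1$ inside the ball and $0$ outside. Moreover, a smooth form $\omega=d\alpha$ of top degree, supported inside the ball, equals $d(h\alpha)$, and $h\alpha$ has compact support. Hence no extension of the integral satisfies Stokes' formula, and the instanton number is no longer seen by de Rham cohomology.

We show that (0.1) and (0.2) can be met together, and we find the exact limit for Yang-Mills fields:
\stmt{0.3}{there is a flabby sheaf satisfying {\rm(0.2)} over which the Einstein and Yang-Mills equations extend across arbitrary closed sets. Topological conditions apart, there is no obstruction for the former, and the stress-energy charges are the only obstruction for the latter.}
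The precise statement is (1.4). Sections 2--6 give the proof, and Section 7 gives examples.

Several tools are borrowed. Killing cohomology by adjoining primitives is D.~Sullivan's idea [18]. The Koszul-Tate description of conservation laws is taken from G.~Barnich, F.~Brandt and M.~Henneaux [3]. In dimension four, the symmetries and conservation laws of our two equations were classified by I.M.~Anderson and C.G.~Torre [2], J.~Pohjanpelto [16] and S.C.~Anco [1]. We need an algebraic version of these classifications as a lemma, and prove it in the Appendix along the lines of S.~Coleman and J.~Mandula [5] and S.~Weinberg [21]. For sheaf theory we refer to [10].

\sect{1} Throughout, $X$ is a connected, oriented, second countable smooth manifold of dimension $n\ge4$, and $\cO=\cC^\infty_X$. Tensor products of sheaves are over $\cO$ unless marked otherwise. A {\it differential module} is an $\cO$-module $\cL$ with a flat connection, that is, a left module over the sheaf $\cD$ of differential operators. We write $\Omega^\bullet(\cL)$ for its de Rham complex, $\cH^i(\cL)$ for the cohomology sheaves, and $H^i_c(\cL)$ for the cohomology of the compactly supported global sections. Since $\cO$-modules are soft, $H_c^i$ is hypercohomology with compact supports. It therefore has long exact sequences, and
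\stmt{1.1}{if $\cH^i(\cL)=0$ for $i<n-1$, then $H^{n-1}_c(\cL)=\Gamma_c(X,\cH^{n-1}(\cL))$.}
A {\it differential algebra} $\cB$ is a commutative unital $\cO$-algebra with a flat connection obeying the Leibniz rule. Thus $(\cB,d,\Omega^1(\cB))$ is a differential triad in the sense of ADG. We call $\cB$ {\it exact} if
\[
0\to\R\to\cB\to\Omega^1(\cB)\to\dots\to\Omega^n(\cB)\to0 \tag{1.2}
\]
is exact. Let $o\in H^n_c(\cB)$ be the class of a smooth compactly supported form of integral $1$. We say that $\cB$ {\it has an integral} if $o\ne0$. Equivalently, the ordinary integral extends linearly to $\Gamma_c(X,\Omega^n(\cB))$ so that Stokes' formula holds. If $\cB$ is exact, then $H^n_c(\cB)=\R o\neq0$.

A {\it metric type} is an open set $Q\subset\Sym^2T^*X$ of nondegenerate forms such that $\pi:Q\to X$ is a smooth fibre bundle with contractible fibre. The positive definite forms are one example. Given a nowhere vanishing $1$-form $\tau$, the Lorentzian forms with $g^{-1}(\tau,\tau)<0$ are another, since they are parametrized by lapse, shift and spatial metric. A {\it $\cB$-metric} is a section of $\cB\otimes\Sym^2T^*X$ that locally has orthonormal frames over $\cB$. It is invertible, so its Ricci tensor is defined by the usual formula.

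A {\it Yang-Mills background} consists of a real analytic metric $\gamma$ on $X$, of any signature, and a smooth principal bundle $P\to X$ whose group is compact with simple Lie algebra $\fg$. A {\it Yang-Mills field over $\cB$} on an open set $U$ is a connection $A$ on $P|_U$, with coefficients in $\cB$, whose curvature satisfies $d_A{*F}=0$. With $\la\,,\ra$ the negative of the Killing form, put
\[
T^{\mu\nu}=\la F^{\mu\kappa},F^\nu{}_\kappa\ra-\tfrac14\gamma^{\mu\nu}\la F_{\kappa\rho},F^{\kappa\rho}\ra,
\qquad J_\xi(A)=T^{\mu\nu}\xi_\nu\,\iota_{\partial_\mu}\vol .
\]
Let $\mathfrak k$ be the sheaf of Killing fields of $\gamma$ if $n>4$, and of conformal Killing fields if $n=4$. The identity $\nabla_\mu T^{\mu\nu}=0$ holds over any $\cB$, so $dJ_\xi(A)=0$ for $\xi\in\mathfrak k$. The {\it charges} of $A$ are the classes
\[
[\,d\chi\wedge J_\xi(A)\,]\in H^n_c(\cB), \tag{1.3}
\]
where $\chi\in\cC_c^\infty(X)$, $\supp d\chi\subset U$, and $\xi$ is a section of $\mathfrak k$ near $\supp\chi$. If $\cB$ is exact, the charges are real numbers. For smooth $A$ they measure the flux of $J_\xi$ around compact pieces of the singular set $\Sigma=X\setminus U$.

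Our {\it main theorem} is the following.
\stmt{1.4}{There is a flabby exact differential algebra $\cA\supset\cO$ such that, for every open $U\subset X$:

\smallskip
{\rm(E)} for every metric type $Q$ and every $\lambda\in\R$, each smooth section $g$ of $Q$ over $U$ with $\Ric g=\lambda g$ extends to an $\cA$-metric $\tilde g$ on $X$ with $\Ric\tilde g=\lambda\tilde g$;

\smallskip
{\rm(YM)} for every Yang-Mills background, a Yang-Mills field over $\cA$ on $U$, in particular a smooth one, extends to a Yang-Mills field over $\cA$ on $X$ if and only if all its charges vanish.}
The condition in (YM) does not come from our choice of $\cA$:
\stmt{1.5}{if a smooth Yang-Mills field on $U$ extends to a Yang-Mills field on $X$ over some differential algebra that has an integral, then its charges vanish.}
Indeed, an extension $\tilde A$ gives $d\chi\wedge J_\xi(A)=d(\chi J_\xi(\tilde A))$. This proves (1.5), and also the ``only if'' part of (YM).

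For the construction, call $\cB$ {\it admissible} if it has an integral, $\cH^0(\cB)=\R$, and $\cH^i(\cB)=0$ for $0<i<n-1$. We use two facts about unions of chains of sheaves. First, $\cH^i$ and $H^i_c$ commute with such unions, so admissibility passes to them. Second, open subsets of $X$ are Lindel\"of, so
\stmt{1.6}{for a chain indexed by the first uncountable ordinal $\omega_1$, every section of the union over an open set is a section of some member of the chain.}
At limit ordinals we always take unions.

\sect{2} Our first construction {\it adjoins an extension of a given field}. Let $\cB\subset\cC$ be differential algebras, and let $e:\cC|_U\to\cB|_U$ be a morphism of differential $\cB$-algebras. In the applications, $\cC$ is generated over $\cB$ by a universal field, and $e$ substitutes the given field for it. The extension of $\ker e$ by zero is a differential ideal of $\cC$. Let $\cB'$ be the quotient. Its stalks are $\cB_x$ for $x\in U$ and $\cC_x$ for $x\in\Sigma$. So the universal field becomes a global field over $\cB'$ that agrees on $U$ with the given one. There is an exact sequence
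\[
0\to\cB\to\cB'\to(\cC/\cB)_\Sigma\to0, \tag{2.1}
\]
where the subscript denotes the exact functor of restriction to $\Sigma$ and extension by zero. From (2.1) and (1.1) we get:
\stmt{2.2}{if $\cH^i(\cC/\cB)=0$ for $i<n$, then $\cH^i(\cB')=\cH^i(\cB)$ for $i<n$, and $H^n_c(\cB)\to H^n_c(\cB')$ is injective.}
For any differential module $\cL$, with the tensor product connection,
\[
\cH^i(\cL\otimes\cD)=0\qquad(i<n). \tag{2.3}
\]
Indeed, in coordinates $\cL\otimes\cD=\cL\otimes_\R\R[\partial_1,\dots,\partial_n]$. Filtering by order turns $d$ into the Koszul differential of the regular sequence $\partial_1,\dots,\partial_n$.

As a first consequence,
\stmt{2.4}{every $\cB$ with an integral embeds in a flabby differential algebra with an integral, without changing $\cH^i$ for $i<n$.}
Given $b\in\cB(U)$, take $\cC=\cB\otimes\Sym(\cD)$ and let $e$ send $1\in\cD$ to $b$. For $k\ge1$, the module $\cB\otimes\Sym^k\cD$ is a direct summand of $\cB\otimes\cD^{\otimes k}$. So (2.2) applies, by (2.3). Treat all pairs $(U,b)$ successively, in some well-ordering, and repeat the whole process $\omega_1$ times. The union is flabby by (1.6). \qed

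\sect{3} Our second construction {\it adjoins primitives}. It gives the following embedding theorem.
\stmt{3.1}{Every admissible differential algebra embeds in a flabby exact one.}
Let $\cD_m=\cD\otimes\bigwedge^mTX$, so that $\cD$-linear maps $\cD_m\to\cL$ are $m$-forms with coefficients in $\cL$. Let $\cZ_m$ be the quotient of $\cD_m$ that represents closed $m$-forms. The Spencer resolution of $\cO$ gives $\cZ_0=\cO$ and exact sequences
\[
0\to\cZ_m\to\cD_{m-1}\to\cZ_{m-1}\to0\qquad(1\le m\le n). \tag{3.2}
\]
In coordinates these come from a Koszul complex with constant coefficients, so they split locally over $\cO$. Tensoring with $\cL$ and using (2.3), we obtain by induction
\[
\cH^i(\cL\otimes\cZ_m)\cong\cH^{i-m}(\cL)\qquad(i<n). \tag{3.3}
\]
For $i=m$, a horizontal section $l$ corresponds, up to sign, to $l$ times the tautological closed $m$-form.

The inductive step is this.
\stmt{3.4}{Let $m\in\{n-1,n\}$. Let $\cB$ be flabby and admissible, with $\cH^i(\cB)=0$ for $0<i<m$. Then $\cB$ embeds in an admissible $\cB'$ such that $\cH^i(\cB')=0$ for $0<i<n$ and $\cH^m(\cB)\to\cH^m(\cB')$ is zero.}
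Put $\cF=\cH^m(\cB)$. We first choose representatives of $\cF$ that have no periods. Fix an integral on $\cB$. The sheaves $\cI^i:U\mapsto\operatorname{Hom}_\R(\Omega^{n-i}_c(U),\R)$ resolve $\R$, by the Poincar\'e lemma with compact supports. With the usual signs, $\omega\mapsto\int\omega\wedge(\cdot)$ is a chain map $\Omega^\bullet(\cB)\to\cI^\bullet$. In the derived category it gives a morphism $r:\Omega^\bullet(\cB)\to\R$ that is left inverse to the unit. Hence the truncation $\tau_{\le m}\Omega^\bullet(\cB)$ splits as $\R\oplus\cF[-m]$, with $r$ zero on the second summand. We obtain
\[
s:\cF[-m]\to\Omega^\bullet(\cB),\qquad rs=0,\qquad\cH^m(s)=\mathrm{id}.
\]
A flabby sheaf of real vector spaces is injective, by Baer's criterion. Each $\Omega^i(\cB)$ is a direct summand of a finite power of $\cB$, hence injective. So $s$ is represented by an actual sheaf morphism from $\cF$ to the closed $m$-forms. Equivalently, it is a $\cD$-linear map $\cF\otimes_\R\cZ_m\to\cB$. Define
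\[
\cB'=\cB\otimes_{\Sym(\cF\otimes_\R\cZ_m)}\Sym(\cF\otimes_\R\cD_{m-1}).
\]
By construction there is a sheaf morphism $t:\cF\to\Omega^{m-1}(\cB')$ with $dt=s$.

Since (3.2) splits locally, $\cB'$ is filtered by polynomial degree, with quotients $\cB\otimes\Sym^k(\cF\otimes_\R\cZ_{m-1})$ for $k\ge0$. In particular $\cB\subset\cB'$. By (3.3), for $i<n$ the sheaf $\cH^i$ of the $k$-th quotient is a direct summand of
\[
\cF^{\otimes k}\otimes_\R\cH^{i-k(m-1)}(\cB),
\]
and is all of it when $k=1$. For $k\ge2$ this vanishes, because $2(m-1)\ge2n-4\ge n$. For $k=1$ we have $i-m+1\le1$, and $\cH^1(\cB)=0$. So the only contribution is $\cF$, in degree $m-1$. Therefore
\[
t:\cF[1-m]\to\Omega^\bullet(\cB'/\cB)
\]
is an isomorphism on cohomology sheaves in degrees $<n$. Its composite with the connecting morphism is $\pm s$. The long exact sequence now gives all the assertions about $\cH^i(\cB')$, including $\cH^0(\cB')=\R$.

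The cone of $t$ has no cohomology sheaves below degree $n$, so $t$ induces a surjection onto $H_c^{n-1}(\cB'/\cB)$. Thus the kernel of $H^n_c(\cB)\to H^n_c(\cB')$ is the image of the map induced by $s$. The morphism $r$ kills this image and does not kill $o$. So $\cB'$ has an integral, which proves (3.4).

To prove (3.1), apply (2.4) and then (3.4) with $m=n-1$. After that, alternate (2.4) and (3.4) with $m=n$, $\omega_1$ times. The union is exact, and it is flabby by (1.6). \qed

\sect{4} It remains to show that adjoining a {\it solution} preserves admissibility. This is a question about conservation laws with coefficients in $\cB$, which we reduce to two flat models.

Let $V=\R^n$ carry a nondegenerate form $\eta$. The field $u$ takes values in a space $\Phi$, and the gauge parameter $\zeta$ in a space $\Psi$. The Lagrangian $L$ and the gauge variation $\Gamma\zeta$ are as follows:
\[
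\begin{array}{llllll}
\text{(YM)}&u=A,&\Phi=V^*\otimes\fg,&\Psi=\fg,&L=\frac14\la F_{\mu\nu},F^{\mu\nu}\ra,&\Gamma\zeta=d_A\zeta;\\[3pt]
\text{(E)}&u=g-\eta,&\Phi=\Sym^2V^*,&\Psi=V,&L=\sqrt{|g|}\,\mathrm{Scal},&\Gamma\zeta=\mathrm{Lie}_\zeta g.
\end{array}
\]
Let $E$ be the Euler-Lagrange expression of $L$, so that $\Gamma^*E=0$. Give each derivative {\it weight} $1$, and give $u$ weight $1$ in case (YM) and $0$ in case (E).

The {\it Koszul-Tate complex} $K$ is the graded commutative algebra on variables $\partial^\alpha u$, $\partial^\alpha u^*$, $\partial^\alpha\zeta^*$, of homological degrees $0,1,2$. Its differential commutes with the $\partial_\mu$ and is given by
\[
\delta u=0,\qquad\delta u^*=E,\qquad\delta\zeta^*=\Gamma^*u^*.
\]
The weights of $u^*,\zeta^*$ are chosen so that $\delta$ preserves weight. Within each weight we allow formal power series; this matters only in case (E). Let $R=H_0(K)$ be the algebra of differential functions modulo the field equations, and $R_+$ the ideal of those without constant term. For a module $N$ over $S=\R[\partial_1,\dots,\partial_n]$, let $H^i(N)$ be the cohomology of $\bigwedge^\bullet V^*\otimes N$ under $dx^\mu\partial_\mu$. The Appendix proves the following.
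\stmt{4.1}{{\rm(a)} $K$ is a resolution of $R$, and $H^i(R_+)=0$ for $i<n-1$.

\smallskip
{\rm(b)} In case {\rm(E)}, $H^{n-1}(R_+)=0$. In case {\rm(YM)}, $v\mapsto J_v$ is an isomorphism $V\to H^{n-1}(R_+)$; so this space lies in weight $4$.

\smallskip
{\rm(c)} In case {\rm(YM)}, let $k_{\mu\nu}$ be constant and symmetric, and suppose $k_{\mu\nu}T^{\mu\nu}$ is a divergence in $R$. Then $k\in\R\eta$, and $k=0$ if $n>4$.}
Now fix a Yang-Mills background. Let $\cR$ be the sheaf of differential polynomials in a connection on $P$, with coefficients in $\cO$, modulo the differential ideal of the Yang-Mills equations. It carries a universal Yang-Mills field $\mathbf A$. Put $\cC=\cB\otimes\cR$.
\stmt{4.2}{Suppose $\cH^0(\cB)=\R$. Then $\cB\subset\cC$, $\cH^i(\cC/\cB)=0$ for $i<n-1$, and $\xi\mapsto J_\xi(\mathbf A)$ is an isomorphism $\mathfrak k\to\cH^{n-1}(\cC/\cB)$.}
We work in the stalks at a point $x$, with an orthonormal frame and a trivialization of $P$. Form the Koszul-Tate complex of the curved equations with coefficients in $\cB_x$, and filter it by weight. Commutators of frame fields, the Levi-Civita connection and derivatives of coefficients contribute only terms of lower weight. So the associated graded complex is $\cB_x\otimes_\R K$, which has no higher homology. It follows that $\operatorname{gr}\cC_x=\cB_x\otimes_\R R$, and in particular $\cB\subset\cC$.

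Filter $\Omega^\bullet(\cC/\cB)_x$ by weight minus form degree. This filtration is exhaustive and bounded below, and the graded complex has cohomology $\cB_x\otimes_\R H^\bullet(R_+)$. By (4.1a), $\cH^i(\cC/\cB)=0$ for $i<n-1$.

By (4.1b), we can lower the weight of a cocycle of degree $n-1$ until it has the form $J_\xi+J'$, with $\xi\in(\cB\otimes TX)_x$ and $J'$ of weight at most $3$. We have
\[
dJ_\xi=T^{\mu\nu}\nabla_\mu\xi_\nu\,\vol .
\]
The weight $4$ part of $dJ'$ is a divergence in $\cB_x\otimes_\R R$. Hence, by (4.1c), $\xi$ satisfies the Killing equation, or the conformal Killing equation if $n=4$. Then $J_\xi$ is closed. So $J'$ is a cocycle of weight at most $3$, and is exact by (4.1b). Conversely, suppose $J_\xi$ is exact. Since $H^{n-2}(R_+)=0$, it has a primitive of weight at most $3$, and then $\xi=0$ by (4.1b).

We must still show that $\xi$, which has coefficients in $\cB_x$, is an ordinary vector field. Only this step uses analyticity; compare K.~Nomizu [15]. The standard prolongation of the (conformal) Killing equation works for coefficients in any differential module. It turns $\xi$ into a parallel section $\hat\xi$ of $\cB\otimes\cT$, where $\cT$ is an analytic vector bundle with analytic connection. Among the analytic germs of $\cT^*$ at $x$, let $N$ be the smallest submodule that contains the images of the curvature operators and is stable under the connection. The quotient by $N$ is a finitely generated module with connection over the convergent power series, hence free. So the annihilator of $N$ is the germ of a flat subbundle $\cT_0$. Since $\hat\xi$ is parallel, $N$ annihilates it, and it lies in $\cB\otimes\cT_0$. Its coefficients in a parallel frame of $\cT_0$ belong to $\cH^0(\cB)=\R$. \qed

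\sect{5} For the {\it Einstein equation}, fix a metric type $\pi:Q\to X$ and $\lambda\in\R$. Consider the sheaf on $X$ of functions of the jet of a section of $Q$ that are polynomial in the derivatives, with coefficients in $\pi_*\cC^\infty_Q$. Let $\cR$ be its quotient by the differential ideal of $\Ric g-\lambda g$. The universal solution is an $\cR$-metric: over a small ball $U'$ the space $\pi^{-1}U'$ is contractible, so the tautological metric has an orthonormal frame there. Put $\cC=\cB\otimes\cR$.
\stmt{5.1}{For every differential algebra $\cB$ we have $\cB\subset\cC$ and $\cH^i(\cC/\cB)=0$ for $i<n$.}
Statement (4.1) concerns only Taylor series in $g-\eta$. We pass to smooth functions of $g$ by using the homogeneity of the orbit $Q_0=GL(V)\cdot\eta$.
\stmt{5.2}{Let $(Y^\bullet,D)$ be a bounded complex of homogeneous vector bundles and equivariant differential operators on $Q_0$. Suppose its complex of Taylor series at $\eta$ is exact in degrees $<n$. Then there are differential operators $h$ with $Dh+hD=1$ in degrees $<n$.}
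Let $\Delta_i$ be the space of differential operators from $Y^i$ to functions. It is a projective module over the ring of scalar differential operators, because $Y^i$ is a summand of a trivial bundle. Composition with $D$ makes $\Delta_\bullet$ a chain complex. The Taylor complex is the algebraic dual of the fibre of $\Delta_\bullet$ at $\eta$, so that fibre is exact in degrees $<n$. Operators of bounded order are sections of homogeneous bundles of finite rank, and equivariant maps between such bundles have constant rank. Therefore $\Delta_\bullet$ itself is exact in degrees $<n$. By projectivity it has a contracting homotopy in these degrees. A module map $\Delta_{i-1}\to\Delta_i$ is composition with a differential operator $Y^i\to Y^{i-1}$. This proves (5.2).

We turn to (5.1), using coordinates on a neighbourhood $U'$ of $x$. Then $\pi^{-1}U'$ is open in $U'\times Q_0$. For $\lambda=0$, each weight of the Koszul-Tate complex consists of homogeneous bundles on $Q_0$ and equivariant bundle maps. Its Taylor expansion at $\eta$ is that weight of $K$. By (4.1a) and constancy of rank, it is a split resolution of a homogeneous bundle $\mathsf R_w$, whose Taylor series form the weight $w$ part of $R$. The term in $\lambda$ has lower weight. So, as in Section 4, $\operatorname{gr}_w\cC=\cB\otimes\pi_*\mathsf R_w$. For $w=0$ this is $\cB\otimes\pi_*\cC_Q^\infty$, which contains $\cB$.

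Let $\cG^\bullet=\cB\otimes\pi_*\Omega_Q^\bullet$. The substitution $dg_{\mu\nu}\mapsto\partial_\kappa g_{\mu\nu}\,dx^\kappa$ defines a chain map $\varphi:\cG^\bullet\to\Omega^\bullet(\cC)$. A contraction of the fibre of $Q$ gives, locally on $X$, an $\cO$-linear homotopy equivalence between the vertical de Rham complex and $\cO$. Hence $\Omega^\bullet(\cB)\to\cG^\bullet$ is a quasi-isomorphism, and the cone of $\varphi$ computes $\cH^\bullet(\cC/\cB)$.

Give $dg_{\mu\nu}$ weight $1$, and filter the cone by weight minus form degree. Explicit derivatives in $x$ and the connection of $\cB$ lower this filtration. So each graded piece is $\cB\otimes\pi_*Y^\bullet$, where $Y^\bullet$ is a bounded complex of homogeneous bundles and equivariant operators on $Q_0$. By the formal Poincar\'e lemma, the cohomology of its Taylor complex is a graded part of $H^\bullet(R_+)$. By (4.1) this vanishes in degrees $<n$. The homotopy of (5.2) acts along the fibres of $\pi$, so it is $\cO$-linear and survives tensoring with $\cB$. Thus every graded piece is exact in degrees $<n$, and so is the cone. \qed

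\sect{6} We can now {\it finish the proof of} (1.4). The preceding sections give:
\stmt{6.1}{Let $\cB$ be admissible. Suppose we are given on $U$ either a metric as in {\rm(E)}, or a Yang-Mills field over $\cB$ whose charges vanish in $H_c^n(\cB)$. Then it extends to a solution on $X$ over an admissible $\cB'\supset\cB$.}
Apply the construction of Section 2 to $\cC=\cB\otimes\cR$, with $e$ the evaluation at the given solution. For a metric, the assertion follows from (5.1) and (2.2).

For a Yang-Mills field $A$, (4.2) and (2.1) show that $\cH^i(\cB')=\cH^i(\cB)$ for $i<n-1$. With (1.1) they also give
\[
H^{n-1}_c(\cB'/\cB)=\Gamma_c(\Sigma,\mathfrak k|_\Sigma).
\]
Take an element of this space, with support $\Sigma_0$. It extends to a section $\xi$ of $\mathfrak k$ near the compact set $\Sigma_0$. A nonzero germ of $\mathfrak k$ has nonzero germs at all nearby points, so $\Sigma_0$ is open in $\Sigma$. Choose $\chi$ with compact support in the domain of $\xi$, equal to $1$ near $\Sigma_0$ and to $0$ near $\Sigma\setminus\Sigma_0$. Our element is represented by $\chi J_\xi(\mathbf A)$. The connecting map sends it to the class of
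\[
d(\chi J_\xi(\mathbf A))=d\chi\wedge J_\xi(A),
\]
which is a charge, hence zero. So $H^n_c(\cB)\to H^n_c(\cB')$ is injective, and (6.1) follows.

By (3.1), embed $\cO$ in a flabby exact $\cA_0$. Suppose the flabby exact algebra $\cA_\alpha$ has been constructed. Consider all metrics as in (E), and all Yang-Mills fields over $\cA_\alpha$ with vanishing charges, on all open sets and all backgrounds. Taking one background from each isomorphism class, these form a set, which we well-order. Apply (6.1) to its members in turn. This is possible because a charge that is zero stays zero in every larger algebra. The result is admissible, and (3.1) embeds it in a flabby exact $\cA_{\alpha+1}$. At countable limit ordinals, apply (3.1) to the union. Put
\[
\cA=\bigcup_{\alpha<\omega_1}\cA_\alpha .
\]
This algebra is exact, it is flabby by (1.6), and it satisfies (E). By (1.6) again, a Yang-Mills field over $\cA$ on $U$ is defined over some $\cA_\alpha$. Both algebras are exact, so its charges are the same real numbers in both. If they vanish, the field extends over $\cA_{\alpha+1}$. \qed

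\sect{7} We give some {\it examples}, beginning with the situation of Uhlenbeck's theorem considered in [11].
\stmt{7.1}{Let $\Sigma$ be a connected closed subset of the round sphere $S^n$, for instance $\{\infty\}\subset S^4$. Every Yang-Mills field on $P|_{S^n\setminus\Sigma}$, whatever its energy, extends to a Yang-Mills field over $\cA$ on $S^n$.}
On the sphere, a section of $\mathfrak k$ over a connected open set extends globally. Splitting $\chi$ into finitely many parts, we may thus take $\xi$ global in (1.3). The function $\chi$ equals a constant $c$ near $\Sigma$, and $d\chi\wedge J_\xi=d((\chi-c)J_\xi)$. So the charges vanish.

By transgression and (1.2), the Chern-Weil forms of the extension represent the usual real characteristic classes of $P$. In particular, the extended field has a well defined instanton number, which is that of $P$.

On a general background, {\it all charges vanish if $\Sigma$ has no compact component}, as for a world line. Indeed, $\Sigma\cap\{\chi\ne0\}$ is compact and open in $\Sigma$, hence empty, so that $\chi J_\xi$ has compact support in $U$. The charges also vanish for (anti-)self-dual fields on a Riemannian $4$-manifold and any $\Sigma$, since then $T=0$.

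The obstruction does occur. The {\it meron} [6] is the $SU(2)$ field $A=\frac12\,y^{-1}dy$, $y=x/|x|$, on Euclidean $\R^4\setminus\{0\}$. It satisfies $\iota_{\partial_r}F=0$ and $\la F_{\mu\nu},F^{\mu\nu}\ra=c\,r^{-4}$ with $c>0$. For $\xi=r\partial_r$, the flux through a sphere about the origin is $-\pi^2c/2$. By (1.5),
\stmt{7.2}{the meron does not extend as a solution over any differential algebra that has an integral.}
So (0.1), taken without any condition, is incompatible with (0.2). By flabbiness a charged field still extends over $\cA$ as a connection, as in [11: (7.7)], but it then has a nonzero source supported in $\Sigma$.

For connected compact semisimple groups the equations decouple, and (YM) applies to each simple factor. For abelian groups (YM) is false. Take the Coulomb field on Minkowski space minus a world line, a spatial cut-off $\chi$ equal to $1$ near that line, and $\beta=f(t)\,dt$ with $f\in\cC_c^\infty(\R)$ of integral $1$. An extension $\tilde F$ would give $d(\chi\beta\wedge{*\tilde F})=d\chi\wedge\beta\wedge{*F}$, a smooth form with nonzero integral. Regarded as an $SU(2)$ field, however, the same field does extend.

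The {\it Schwarzschild metric} of mass $m>0$, in the Kerr-Schild form of the Eddington-Finkelstein coordinates, is
\[
g=\eta+\frac{2m}r\,(dt+dr)^2,\qquad g^{-1}(dt,dt)=-1-\frac{2m}r<0 .
\]
Taking $\tau=dt$ in (E), we conclude that
\stmt{7.3}{the Schwarzschild metric extends to a Lorentzian $\cA$-metric on $\R^4$ whose Ricci tensor vanishes everywhere, including at $r=0$.}
These results are existence statements within ADG. The construction of $\cA$ uses the axiom of choice. We claim neither uniqueness of the extensions, nor positivity of the integral, nor any classical regularity along $\Sigma$. Dimensions two and three are not covered.

\sect{8} {\bf Appendix: Conservation laws of the flat models}.$-$ We prove (4.1). We may complexify and work in one weight at a time. Tensor products are now over $\mathbb C$. The sign $\equiv$ means equality modulo divergences. The {\it degree} of a monomial is its number of factors, and subscripts on $L,E,\Gamma,\zeta,c$ denote the degree in $u$.

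\medskip
{\it The linear equations.} Replace $\partial$ by $p\in V$. Then $\Gamma_0(p)\zeta$ is $p\otimes\zeta$ in case (YM), and $p\otimes\zeta+\zeta\otimes p$ in case (E). Up to a constant factor, $\la w',E_1(p)w\ra$ is, respectively,
\begin{gather*}
p^2\la w,w'\ra-\la\iota_pw,\iota_pw'\ra,\\
p^2\la w,w'\ra-2\la\iota_pw,\iota_pw'\ra+w(p,p)\tr w'+w'(p,p)\tr w-p^2\tr w\tr w'.
\end{gather*}
We recall the standard consequences of these formulas. The map $\Gamma_0(p)$ is injective for $p\ne0$. The Lorenz and de Donder gauges give an identity
\[
p^2=\theta E_1(p)+\Gamma_0(p)\theta'(p) \tag{8.1}
\]
with $\theta$ constant and $\theta'$ linear. So $\ker E_1(p)=\im\Gamma_0(p)$ if $p^2\ne0$. For null $p\ne0$, the space $W_p=\ker E_1(p)/\im\Gamma_0(p)$ is $(p^\perp/p)\otimes\fg$, respectively the traceless part of $\Sym^2(p^\perp/p)$. Its elements have transverse (and traceless) representatives, through which it inherits a nondegenerate form $\la\,,\ra$.

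Let $M$ be the $S$-module of linear expressions in $u$, modulo the linearized equations. The linear part of $K$ is a free resolution
\[
0\to S\otimes\Psi\to S\otimes\Phi\to S\otimes\Phi\to M\to0 . \tag{8.2}
\]
Indeed, a polynomial vector in $\ker E_1$ equals $\Gamma_0\zeta$ with $\zeta$ regular off the origin, hence polynomial. For any $S$-module $N$, the module $S\otimes N$, with the Leibniz action, has cohomology only in degree $n$, where it is $N$. Hence $H^{n-j}(M\otimes N)$ is the $j$-th homology of
\[
N\otimes\Psi\xrightarrow{\ \Gamma_0\ }N\otimes\Phi\xrightarrow{\ E_1\ }N\otimes\Phi . \tag{8.3}
\]
In particular $H^i(M\otimes N)=0$ for $i<n-2$.

A {\it wave} is a field $we^{p\cdot x}$ with $p\ne0$ and $E_1(p)w=0$. Waves form two vector bundles: the pure gauge waves, over $V\setminus0$, and the null waves, over the punctured null cone.

{\it Waves separate the elements of $M$.} The elements that vanish on pure gauge waves form the kernel $M'$ of the map $M\to S\otimes\Psi^*$ given by $u=\Gamma_0\zeta$. Off the origin this map is onto, so there $M'$ is locally a direct summand. By (8.1), $p^2M'=0$. By (8.2), $M$ has projective dimension at most $1$ off the origin, and at most $2<n$ at the origin. The Auslander-Buchsbaum formula then shows that its associated primes have height at most $1$. So $M'$ is torsion free over the domain $S/(p^2)$. An element of $M'$ that vanishes in every fibre over the punctured cone is therefore zero.

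It follows that $j$-tuples of waves separate the elements of $N=M^{\otimes j}$, for $j\ge1$. On such a tuple $\partial$ acts as the total momentum $p$. By continuity, tuples with $p\neq0$ suffice, so $\Gamma_0$ is injective on $N\otimes\Psi$. Moreover,
\stmt{8.4}{if $a\in N\otimes\Phi$ takes a value in $\im\Gamma_0(p)$ on every tuple with $p\ne0$, then $a\in\Gamma_0(N\otimes\Psi)$.}
On the affine set $p_\mu\ne0$, apply a left inverse of $\Gamma_0$ to $a$. This gives $\zeta_\mu\in N[p_\mu^{-1}]\otimes\Psi$, and $\Gamma_0\zeta_\mu=a$ by separation. The $\zeta_\mu$ agree on overlaps. Since $n\ge4$, we have $H^0(N)=H^1(N)=0$, so the local cohomology of $N$ at the origin vanishes in degrees $0$ and $1$. Thus the $\zeta_\mu$ come from one $\zeta\in N\otimes\Psi$, and $\Gamma_0\zeta=a$.

If $j\ge2$, the tuples with $p^2\ne0$ are dense among all tuples. So (8.4) applies to every $a$ with $E_1a=0$. As $\Sym^kM$ is a summand of $M^{\otimes k}$, we obtain from (8.3):
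\stmt{8.5}{for $j,k\ge1$, $H^{n-j}(\Sym^kM)=0$ unless $(j,k)$ is $(2,1)$, $(1,1)$ or $(1,2)$.}
{\it Reduction to low degrees.} The part $\delta_0$ of $\delta$ that preserves degree is the differential of the symmetric algebra on the resolution (8.2). So its homology is $\Sym M$. Successive approximation in the degree shows that $K$ resolves $R$.

Let $\bar K$ be the part of $K$ without constant term, modulo divergences. Each part of $K$ of positive degree is a summand of a module $S\otimes N$, so it has only $H^n$. The two spectral sequences of the double complex formed by $d$ and $\delta$ give
\[
H^{n-j}(R_+)=H_j(\bar K,\delta),\qquad H^{n-j}(\Sym^kM)=H_j(\bar K^{(k)},\delta_0),
\]
where $\bar K^{(k)}$ is the part of degree $k$. By successive approximation again, a $j$-cycle of $\bar K$ is a boundary if it has no terms in the degrees excepted in (8.5). In particular $H_j(\bar K)=0$ for $j\ge3$.

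After integration by parts, a $1$-chain is $\la c,u^*\ra$ for a unique $c$. It is a cycle when $\la c,E\ra\equiv0$, and then corresponds, up to sign, to the current with divergence $\la c,E\ra$. A $2$-chain is $\la\zeta,\zeta^*\ra$ plus a term quadratic in $u^*$. Its boundary is $c=\Gamma\zeta+\mu E$, where $\mu$ is a skew-adjoint differential operator, and all such $\mu$ occur.

For a $2$-cycle, evaluate the linear part of $\Gamma\zeta+\mu E=0$ on null waves. It says that $\ad\zeta_0$, respectively $\zeta_0\cdot p$, acts as zero on every $W_p$. So $\zeta_0=0$ and the cycle is a boundary. This proves (4.1a).

\medskip
{\it Linear symmetries.} Let $C(\partial)$ be a matrix operator, homogeneous of order $s$, with
\[
\la Cu,E_1u\ra\equiv0,\quad\text{that is,}\quad C(-p)^TE_1(p)+E_1(p)C(p)=0 . \tag{8.6}
\]
Then $C(p)$ preserves $\ker E_1(p)$. By continuity from $p^2\ne0$, it also preserves $\im\Gamma_0(p)$. So it induces an endomorphism $B(p)$ of $W_p=W_{-p}$. We need three facts.

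(i) {\it $B(-p)^T=-B(p)$.} Differentiate (8.6) at a null $p$ in a direction $v$, and pair with $w,w'\in\ker E_1(p)$. The form $\la w',\partial_vE_1(p)w\ra$ descends to $W_p$, as one sees by differentiating $E_1\Gamma_0=0$. By the formulas for $E_1$, it is a nonzero constant times $(v\cdot p)\la w,w'\ra$. This gives (i).

(ii) {\it If $s=0$, then $C=1\otimes a$ with $a$ skew in case {\rm(YM)}, and $C=0$ in case {\rm(E)}.} In the first case $C$ preserves every $p\otimes\fg$, so $C=1\otimes a$. In the second, for independent $p,v$ the symmetric product of $p$ and $v$ spans $\im\Gamma_0(p)\cap\im\Gamma_0(v)$, so it is an eigenvector. These products form an irreducible set that spans $\Phi$, so $C$ is scalar. Now apply (i).

(iii) {\it If $B=0$, then $\la Cu,u^*\ra$ is a $\delta_0$-boundary.} By (8.4) with $N=M$, we have $C=\Gamma_0Z+\mu E_1$ for matrix operators $Z,\mu$. Then (8.6) gives $E_1(\mu+\mu^*)E_1=0$, and (8.2) gives $(\mu+\mu^*)E_1=\Gamma_0Z'$. So $\mu$ may be replaced by its skew-adjoint part.

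\medskip
{\it The cubic vertex.} Let $\cV(w_1,w_2,w_3)$ be the trilinear part of $L_3$ on fields $w_ie^{p_i\cdot x}$ with $p_1+p_2+p_3=0$. It is polynomial in the momenta. On null waves it descends to the spaces $W_{p_i}$, by the quadratic part of $\Gamma^*E=0$. For $\epsilon_i^2=\epsilon_i\cdot p_i=0$, put
\[
Y=(\epsilon_1\cdot\epsilon_2)(\epsilon_3\cdot p_1)+(\epsilon_2\cdot\epsilon_3)(\epsilon_1\cdot p_2)+(\epsilon_3\cdot\epsilon_1)(\epsilon_2\cdot p_3),
\]
and let $f(x_1,x_2,x_3)=\la x_1,[x_2,x_3]\ra$ for $x_i\in\fg$. We use the classical on-shell formulas (B.S.~DeWitt [7]; see [4: (1.7)--(1.9)]). Up to nonzero constants, which we drop,
\begin{align*}
\cV(\epsilon_1\otimes x_1,\epsilon_2\otimes x_2,\epsilon_3\otimes x_3)&=Y\,f(x_1,x_2,x_3)&&\text{(YM)},\\
\cV(\epsilon_1\otimes\epsilon_1,\epsilon_2\otimes\epsilon_2,\epsilon_3\otimes\epsilon_3)&=Y^2&&\text{(E)}.
\end{align*}
Such tensors span the spaces $W_{p_i}$.

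Take nonzero vectors $p,q,\epsilon$ with
\[
p^2=q^2=\epsilon^2=p\cdot q=q\cdot\epsilon=0,\qquad\epsilon\cdot p=1, \tag{8.7}
\]
and use the momenta $(p,\,-p-tq,\,tq)$. Let $q\wedge\epsilon$ act by $v\mapsto(\epsilon\cdot v)q-(q\cdot v)\epsilon$. Its square is zero, so $\rho_t=1+t\,q\wedge\epsilon$ is orthogonal, and $\rho_tp=p+tq$. For $\epsilon_3=\epsilon$, substitution gives $Y=(\rho_t\epsilon_1)\cdot\epsilon_2$. Hence, in the two cases,
\[
\cV(w_1,w_2,\epsilon\otimes x)=\la\rho_t(\ad x)w_1,w_2\ra,\qquad
\cV(w_1,w_2,\epsilon\otimes\epsilon)=\la\rho_tw_1,w_2\ra. \tag{8.8}
\]
Since $n\ge4$, a vector $q$ as in (8.7) exists for any null $p,\epsilon$ with $\epsilon\cdot p=1$. Let $t\to0$ and use linearity in the last argument. At the momenta $(p,-p,0)$ we get, respectively,
\[
\cV(w_1,w_2,z)=\la(\ad z(p))w_1,w_2\ra,\qquad
\cV(w_1,w_2,z)=z(p,p)\la w_1,w_2\ra, \tag{8.9}
\]
for all $z\in\Phi$ in case (YM), and for all traceless $z$ in case (E).

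\medskip
{\it Cycles without constant term.} Let $\la c,E\ra\equiv0$, with $c=Cu+c_2+\cdots$ and $C$ homogeneous of order $s$. The quadratic part of this relation is (8.6). The cubic part, evaluated on null waves, is
\[
\cV(Bw_1,w_2,w_3)+\cV(w_1,Bw_2,w_3)+\cV(w_1,w_2,Bw_3)=0, \tag{8.10}
\]
where $B$ is taken at the momentum of the wave on which it acts. We claim that
\stmt{8.11}{$B(p)=v\cdot p+\ad x$ for constants $v\in V$ and $x\in\fg$, the second term being absent in case {\rm(E)}.}
Let $s=0$. By (ii) only case (YM) needs an argument. There (8.10) says that the skew map $a$ preserves $f$. So $a$ is a derivation of $\fg$, hence inner.

Let $s\ge1$. Insert (8.8) in (8.10). The third term is $O(t^s)$. In case (YM), letting $t\to0$ and using (i) shows that $B(p)$ commutes with $\ad\fg$. By Schur's lemma $B=b\otimes1$, and the factor $f$ cancels from (8.10). In case (E) put $b=B$. Now set $w_2=\rho_tw$ with $w\in W_p$. Using (i) for the second term of (8.10) and (8.9) for the third, we get in both cases
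\[
\rho_t^{-1}b(\rho_tp)\rho_t-b(p)=t^s\bigl(\text{scalar}+O(t)\bigr).
\]
So the Lie derivative of $b$ along $q\wedge\epsilon\in\mathfrak{so}(V)$, evaluated at $p$, is zero if $s\ge2$ and scalar if $s=1$. This derivative is linear in the element of $\mathfrak{so}(V)$.

Choose null vectors $\bar p,e,\bar e$ with $p\cdot\bar p=e\cdot\bar e=1$ and all other products zero. The four pairs
\[
(q,\epsilon)=(p\pm e,\ \bar p\mp\bar e),\qquad(p\pm\bar e,\ \bar p\mp e)
\]
satisfy (8.7), and the four elements $q\wedge\epsilon$ add up to $4\,p\wedge\bar p$. The flow of $p\wedge\bar p$ multiplies $p$ by $\exp t$ and acts trivially on $p^\perp/p$. So the Lie derivative along it is $s\,b(p)$. Thus $b=0$ if $s\ge2$. If $s=1$, then $b$ is a regular scalar function of degree one on the punctured cone. The cone is normal, so $b(p)=v\cdot p$. This proves (8.11).

Subtract from $c$ the cycle $v\cdot\partial u$ and, in case (YM), the boundary $(\ad x)u=-\Gamma x$. What remains has $B=0$, and is a boundary by (iii) and (8.5). In case (E), $v\cdot\partial u=\Gamma v$ is itself a boundary. In case (YM) it is homologous to $\iota_vF=v\cdot\partial u-\Gamma(\iota_vu)$, which corresponds to $\pm J_v$. It is not a boundary for $v\ne0$, because a boundary of this weight has $\zeta_0=0$ and hence $B=0$.

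\medskip
{\it Constant terms.} We first exclude scaling:
\stmt{8.12}{there is no $c$ without constant term such that $L\equiv\la c,E\ra$.}
Otherwise we may take $c$ of the weight of $u$, so that $c_1=Cu$ with $C$ constant. Since $L_2\equiv\frac12\la u,E_1u\ra$, the matrix $C-\frac12$ satisfies (8.6), and (ii) applies to it. Evaluate the cubic terms on null waves. In case (E) this gives $\cV=\frac32\cV$, which is false. In case (YM) it gives $f=\frac32f+a\cdot f$, where the skew map $a$ acts on each argument of $f$ in turn. This is also false, since $\la a\cdot f,f\ra=0\ne\la f,f\ra$.

Now let $c$ be any $1$-cycle. Evaluate the quadratic part of $\la c,E\ra\equiv0$ on two null waves with momenta $\pm p$. In case (YM), (8.9) gives $c_0(p)=0$ for all null $p$, so $c_0=0$. In case (E), write $c=\kappa g+c'$ with $\kappa$ constant and $c_0'$ traceless. We have $\la g,E\ra=(\frac n2-1)L$, and $L_2$ vanishes on our two waves. So (8.9) gives $c'_0(p,p)=0$ for all null $p$, whence $c'_0=0$. Then $\kappa=0$ by (8.12). Thus no cycle has a constant term, and (4.1b) is proved.

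Finally, the hypothesis of (4.1c) means that $k_{\mu\nu}T^{\mu\nu}\equiv\la c,E\ra$ with $c$ of weight $1$. On two null waves with momenta $\pm p$, the quadratic part of the left side is $-2k(p,p)\la w_1,w_2\ra$, and that of the right side is zero. So $k=\kappa\eta$, and $k_{\mu\nu}T^{\mu\nu}=\kappa(4-n)L$. By (8.12), $\kappa=0$ if $n>4$. \qed

\begin{thebibliography}{99}
\bibitem{1} S.C. Anco, {\it Conservation laws of scaling-invariant field equations}. J. Phys. A 36 (2003); math-ph/0303066.
\bibitem{2} I.M. Anderson and C.G. Torre, {\it Classification of local generalized symmetries for the vacuum Einstein equations}. Comm. Math. Phys. 176 (1996), 479--539.
\bibitem{3} G. Barnich, F. Brandt and M. Henneaux, {\it Local BRST cohomology in gauge theories}. Phys. Rep. 338 (2000), 439--569.
\bibitem{4} Z. Bern, J.J. Carrasco, M. Chiodaroli, H. Johansson and R. Roiban, {\it The duality between color and kinematics and its applications}. arXiv:1909.01358.
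\bibitem{5} S. Coleman and J. Mandula, {\it All possible symmetries of the S matrix}. Phys. Rev. 159 (1967), 1251--1256.
\bibitem{6} V. de Alfaro, S. Fubini and G. Furlan, {\it A new classical solution of the Yang-Mills field equations}. Phys. Lett. B 65 (1976), 163--166.
\bibitem{7} B.S. DeWitt, {\it Quantum theory of gravity. III}. Phys. Rev. 162 (1967), 1239--1256.
\bibitem{8} Yu.V. Egorov, {\it A contribution to the theory of generalized functions}. Russian Math. Surveys 45:5 (1990), 1--49.
\bibitem{9} J.M. Heinzle and R. Steinbauer, {\it Remarks on the distributional Schwarzschild geometry}. J. Math. Phys. 43 (2002); gr-qc/0112047.
\bibitem{10} M. Kashiwara and P. Schapira, {\it Sheaves on Manifolds}. Springer, 1990.
\bibitem{11} A. Mallios, {\it Remarks on ``singularities''}. gr-qc/0202028.
\bibitem{12} A. Mallios and I. Raptis, {\it Smooth singularities exposed: chimeras of the differential spacetime manifold}. gr-qc/0411121.
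\bibitem{13} A. Mallios and E.E. Rosinger, {\it Abstract differential geometry, differential algebras of generalized functions, and de Rham cohomology}. Acta Appl. Math. 55 (1999), 231--250.
\bibitem{14} A. Mallios and E.E. Rosinger, {\it Space-time foam dense singularities and de Rham cohomology}. Acta Appl. Math. 67 (2001), 59--89; math/0406540.
\bibitem{15} K. Nomizu, {\it On local and global existence of Killing vector fields}. Ann. of Math. 72 (1960), 105--120.
\bibitem{16} J. Pohjanpelto, {\it Classification of generalized symmetries of the Yang-Mills fields with a semi-simple structure group}. Differential Geom. Appl. 21 (2004); math-ph/0109021.
\bibitem{17} I. Raptis, {\it $\cA$-Relativity: a general theory of gravity from structure sheaf}. arXiv:2609.04228.
\bibitem{18} D. Sullivan, {\it Infinitesimal computations in topology}. Publ. Math. IH\'ES 47 (1977), 269--331.
\bibitem{19} T. Tao and G. Tian, {\it A singularity removal theorem for Yang-Mills fields in higher dimensions}. J. Amer. Math. Soc. 17 (2004), 557--593.
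\bibitem{20} K.K. Uhlenbeck, {\it Removable singularities in Yang-Mills fields}. Comm. Math. Phys. 83 (1982), 11--29.
\bibitem{21} S. Weinberg, {\it Photons and gravitons in S-matrix theory: derivation of charge conservation and equality of gravitational and inertial mass}. Phys. Rev. 135 (1964), B1049--B1056.
\end{thebibliography}

\end{document}
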